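\documentclass[12pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{enumerate}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[a4paper, margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Div}{div}

\title{Short proofs of regularity for the $p$-distance functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
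We give a short proof of Strong's theorem that minimisers of the relaxation of $\int_\Omega \dist(Du,K)^p \dd x$ have gradients in $\BMO_\loc$, for every compact $K \subset \R^{N\times n}$ and every $1<p<\infty$. It rests on one energy comparison with $p$-harmonic maps and never differentiates the relaxed integrand. We also simplify the proofs of Strong's two Lipschitz estimates, for scalar problems and for sets with supporting balls.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\begingroup
\small
\tableofcontents
\endgroup

\section{Introduction}
This note concerns the $p$-distance functional
\begin{equation}\label{eq functional}
\mathcal F[u]=\int_\Omega F_K^p(Du) \dd x, \qquad F_K(z)=\dist(z,K),
\end{equation}
and its relaxation
\begin{equation}\label{eq relaxed}
\mathcal F^{qc}[u]=\int_\Omega (F_K^p)^{qc}(Du) \dd x.
\end{equation}
Throughout, $\Omega$ is a bounded open subset of $\R^n$ with $n\geq 2$, the exponent satisfies $1<p<\infty$, the set $K\subset \R^{N\times n}$ is compact and non-empty, and $qc$ denotes the quasiconvex envelope. Such energies model elastic materials with several wells, and for $K=\{0\}$ their minimisers are the $p$-harmonic maps. Their regularity theory was developed by Dolzmann, Kristensen and Zhang \cite{DKZ} for $p=2$, and recently by Strong \cite{StrongDistance} for all $p$.

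Our aim is to give simpler proofs of the three main regularity theorems of \cite{StrongDistance}, in their full generality. We do not revisit the counterexample \cite[Theorem 1.3]{StrongDistance}. To state the estimates, fix $M>0$ such that $|k|\leq M$ for all $k\in K$, and given $u$ and a ball $B_R\Subset\Omega$, put
$$T=M+\left(\fint_{B_R}|Du|^p \dd x\right)^{1/p}.$$
The first theorem makes no further assumption on $K$.

\begin{theorem}[{\cite[Theorem 1.1]{StrongDistance}}]\label{thm BMO}
Every local minimiser $u\in \WW^{1,p}(\Omega;\R^N)$ of \eqref{eq relaxed} satisfies $Du\in \BMO_\loc(\Omega;\R^{N\times n})$. More precisely, if $B_R\Subset\Omega$, then
$$\fint_B|Du-(Du)_B| \dd x\leq C(n,N,p)\,T \qquad\text{for all balls } B\subset B_{R/2}.$$
\end{theorem}

The proof in \cite{StrongDistance} starts from the differentiability of quasiconvex envelopes and a Young measure formula for their derivative \cite{BKK}. These give an asymptotic estimate for the derivative of $(F_K^p)^{qc}$. The companion paper \cite[Theorem 5.4]{StrongAsymptotic} then rewrites the Euler--Lagrange system so that the nonlinear $\BMO$ estimate of Diening, Kaplick\'y and Schwarzacher \cite{DKS} applies.

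We need none of these steps. The only property of the envelope that we use is the immediate bound
$$\dist(z,\conv K)^p\leq (F_K^p)^{qc}(z)\leq \dist(z,K)^p .$$
Both sides differ from $|z|^p$ by terms of order $|z|^{p-1}$. These terms drop out when the energy of $u$ is compared with that of its $p$-harmonic replacement, because a linear function has the same maximum on $K$ as on $\conv K$. An induction over scales then finishes the proof. The one regularity result we quote for this theorem is the classical decay estimate for $p$-harmonic maps, which is also an ingredient of \cite{DKS}. Comparison and iteration are of course standard, see \cite{DiBenedettoManfredi, DKS}. The closest energy comparison that we know is \cite[Theorem 3.1]{StrongAsymptotic}, which treats bounded perturbations of $|z|^p$.

\begin{theorem}[{\cite[Theorem 1.2]{StrongDistance}}]\label{thm scalar}
If $N=1$, then every local minimiser $u\in \WW^{1,p}(\Omega)$ of \eqref{eq relaxed} is locally Lipschitz, and
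$$\sup_{B_{R/2}}|Du|\leq C(n,p)\,T \qquad\text{for all } B_R\Subset\Omega.$$
\end{theorem}

The difficulty here is that the integrand may be elliptic in only one direction, however large the gradient is. In \cite{StrongDistance} this is overcome by a weighted Caccioppoli inequality built on an auxiliary uniformly convex function, which is changed at each step of a Moser iteration. We use instead the textbook Caccioppoli inequality for one truncated derivative $\p_eu$, and integrate it over $e$. Truncated directional derivatives are a familiar tool for equations that are elliptic outside a convex set, see \cite{SantambrogioVespri, Strunk}. Here the integration over $e$ makes up for the missing ellipticity. Our approximation step is a shortened form of the one in \cite{StrongDistance}, which follows \cite{FonsecaFusco}.

A compact convex set $K$ satisfies the \emph{uniform supporting ball condition} with radius $\rho>0$ if each point of $\p K$ lies on the boundary of a closed ball of radius $\rho$ containing $K$.

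\begin{theorem}[{\cite[Theorem 1.4]{StrongDistance}}]\label{thm SBC}
Let $K$ be convex and satisfy the uniform supporting ball condition with radius $\rho$. Then every local minimiser $u\in \WW^{1,p}(\Omega;\R^N)$ of \eqref{eq functional} is locally Lipschitz, and
$$\sup_{B_{R/2}}|Du|\leq C(n,N,p)\,(\rho+T) \qquad\text{for all } B_R\Subset\Omega.$$
\end{theorem}

In \cite{StrongDistance} this is deduced from Hessian estimates for $F_K^p$ and a second theorem of \cite{StrongAsymptotic}. We obtain it from the same two lemmas as Theorem \ref{thm BMO}, together with an elementary estimate for the projection onto $K$. The underlying principle, that the excess decays wherever the gradient is large, goes back to \cite{ChipotEvans, GiaquintaModica}.

\section{Preliminaries}
\subsection{Notation}
The symbols $\lesssim$ and $\approx$ hide only \emph{universal} constants, meaning those determined by $n$, $N$ and $p$. Matrices carry the Euclidean norm and inner product. For a ball $B$, we write $(f)_B=\fint_Bf\dd x$ for the average of $f$, and $\theta B$ for the concentric ball with $\theta$ times the radius. Suprema of measurable functions are essential suprema. A local minimiser of $\int_\Omega F(Dv)\dd x$ is a map $u$ which, for each open $U\Subset\Omega$, minimises $\int_UF(Dv)\dd x$ over $v\in u+\WW^{1,p}_0(U;\R^N)$.

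\subsection{Auxiliary functions}
For $a,z\in\R^{N\times n}$ and $t\geq0$, set
$$A(z)=|z|^{p-2}z,\qquad V(z)=|z|^{\frac{p-2}{2}}z,\qquad \varphi_a(t)=(|a|+t)^{p-2}t^2,$$
each with value zero at zero. The $\varphi_a$ are the shifted power functions of \cite{DieningEttwein}. The number $\varphi_a(st)$ lies between $s^2\varphi_a(t)$ and $s^p\varphi_a(t)$. In particular, $\varphi_a$ is increasing and
\begin{equation}\label{eq scaling}
\varphi_a(st)\leq s\,\varphi_a(t)\qquad\text{for } 0\leq s\leq1.
\end{equation}
We use the standard algebraic equivalences
\begin{equation}\label{eq equivalences}
\begin{aligned}
\varphi_a(|z-a|)&\approx|V(z)-V(a)|^2\approx (A(z)-A(a))\cdot(z-a)\\
&\approx |z|^p-|a|^p-pA(a)\cdot(z-a).
\end{aligned}
\end{equation}
For the first line see \cite{DieningEttwein} or \cite[Section 2.1]{BCDKS}. The second line follows by integrating along the segment from $a$ to $z$, since $\int_0^1\varphi_a(st)s^{-1}\dd s\approx\varphi_a(t)$. Part (i) of the next lemma is a crude form of the usual change of shift \cite{DieningKreuzer}.

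\begin{lemma}\label{lem shift}
For all $a,z\in\R^{N\times n}$ we have:
\begin{enumerate}[(i)]
\item $\varphi_z(t)\lesssim\varphi_a(t)+|V(z)-V(a)|^2$ for $t\geq0$;
\item $|z-a|\lesssim t\left(1+|V(z)-V(a)|^2/\varphi_a(t)\right)$ for $t>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $|z-a|\leq t$, then $|z|+t\approx|a|+t$ and both claims are clear. If $|z-a|>t$, then \eqref{eq scaling} gives $\varphi_z(t)\leq\varphi_z(|z-a|)$ and $|z-a|\varphi_a(t)\leq t\varphi_a(|z-a|)$. Now apply \eqref{eq equivalences}.
\end{proof}

\subsection{Distance function}
Let $\pi$ be the nearest point projection onto the \emph{convex hull} $\conv K$, and let $q(z)=z-\pi(z)$. The map $\pi$ is $1$-Lipschitz, $|\pi|\leq M$, and
\begin{equation}\label{eq normal}
q(z)\cdot(y-\pi(z))\leq0\qquad\text{for all } y\in\conv K.
\end{equation}
The function $|q|=F_{\conv K}$ is convex, and its gradient outside $\conv K$ is $q/|q|$. As $|q|^p$ is a convex minorant of $F_K^p$, the integrand $F=(F_K^p)^{qc}$ satisfies
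\begin{equation}\label{eq sandwich}
|q(z)|^p\leq F(z)\leq|z-k|^p\qquad\text{for all } z\in\R^{N\times n},\ k\in K.
\end{equation}
If $K$ is convex, then clearly $F=|q|^p$. The same holds for any $K$ when $N=1$, since quasiconvex functions are then convex. Indeed, if $\pi(z)=\sum_i s_ik_i$ is a convex combination of points of $K$, then $F(z)\leq\sum_i s_iF(q(z)+k_i)\leq|q(z)|^p$.

\subsection{Classical regularity results}
We quote two results. The first is the quantitative form of the $C^{1,\alpha}$ theorem of Uhlenbeck \cite{Uhlenbeck} and Acerbi--Fusco \cite{AcerbiFusco}. It is proved in integral form in \cite[Theorem 6.4]{DSV}, and is stated as below in \cite[Theorem 2.6]{BCDKS}.

\begin{prop}\label{prop p-harmonic}
There is a universal $\alpha>0$ with the following property. If $B$ is a ball and $h\in \WW^{1,p}(B;\R^N)$ is $p$-harmonic, that is $\Div A(Dh)=0$, then $Dh$ is continuous in $B$, and for $0<\theta\leq\frac12$,
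$$\sup_{x,y\in\theta B}|V(Dh(x))-V(Dh(y))|^2\lesssim\theta^{2\alpha}\fint_B|V(Dh)-(V(Dh))_B|^2\dd x.$$
\end{prop}

The second is the smoothness of minimisers of non-degenerate scalar problems, see \cite[Chapters 8 and 10]{Giusti}. It serves only to justify differentiating an equation in Section \ref{sec scalar}.

\begin{prop}\label{prop smooth}
Let $\Phi\in C^\infty(\R^n)$ satisfy $c(1+|z|)^{p-2}I\leq \Phi''(z)\leq c^{-1}(1+|z|)^{p-2}I$ for some $c>0$ and all $z$. Then every scalar local minimiser $v\in\WW^{1,p}(\Omega)$ of $\int_\Omega \Phi(Dv)\dd x$ is smooth in $\Omega$.
\end{prop}

\section{Lipschitz regularity for scalar minimisers}\label{sec scalar}
Here we prove Theorem \ref{thm scalar}. The later sections do not depend on this one. Since the relaxed integrand is $|q|^p$, we may take $K$ to be convex. Replacing $u$ by $u(x_0+Rx)/(RM)$ and $K$ by $K/M$, we may also take $B_R=B_1(0)$ and $M=1$.

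For $0<\ep<1$, let $\chi_\ep$ be a standard mollifier supported in $B_\ep(0)$, and put
$$G=\ep+\chi_\ep*F_K,\qquad \Phi_\ep(z)=G(z)^p+\ep(1+|z|^2)^{p/2}.$$
The function $G$ is smooth, positive, convex and $1$-Lipschitz. It satisfies $F_K\leq G\leq F_K+2\ep$, and hence $\big|G(z)-|z|\big|\leq3$. For $|z|\geq6$ we have $G(z)\approx|z|$, and also $|G''(z)|\lesssim|z|^{-1}$ because $F_K'=q/|q|$ with $q$ Lipschitz. Therefore, uniformly in $\ep$,
\begin{equation}\label{eq hessian}
\Phi_\ep''\geq p(p-1)G^{p-2}G'\otimes G',\qquad |\Phi_\ep''(z)|\lesssim|z|^{p-2}\quad\text{for }|z|\geq6.
\end{equation}
Let $v=v_\ep$ minimise $\int_{B_1}\Phi_\ep(Dv)\dd x$ over $u+\WW^{1,p}_0(B_1)$. Proposition \ref{prop smooth} applies with $c$ depending on $\ep$, so $v$ is smooth in $B_1$. We shall estimate
$$f=G(Dv)^{p/2}.$$

\begin{lemma}\label{lem level}
For $3^p\leq\lambda<\mu$ and $\eta\in C_c^\infty(B_1)$,
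$$\int_{\{f>\mu\}}\eta^2|Df|^2\dd x\lesssim\left(\frac{\mu}{\mu-\lambda}\right)^{n+2}\int_{\{f>\lambda\}}f^2|D\eta|^2\dd x.$$
\end{lemma}
\begin{proof}
The compact set $S=\{y\in\R^n:G(y)\leq\lambda^{2/p}\}$ contains $B_6(0)$. For $e\in B_2(0)$, define
$$w_e=\p_ev-\max_{y\in S}e\cdot y,\qquad\text{where }\p_e=e\cdot D.$$
This function solves $\Div(\Phi_\ep''(Dv)Dw_e)=0$. Testing with $\eta^2(w_e)_+$ and using the Cauchy--Schwarz inequality gives
$$\int_{\{w_e>0\}}\eta^2\,\Phi_\ep''(Dv)Dw_e\cdot Dw_e\dd x\leq4\int_{\{w_e>0\}}w_e^2\,\Phi_\ep''(Dv)D\eta\cdot D\eta\dd x.$$
By the chain rule, $\p_ef=\frac p2G(Dv)^{\frac{p-2}2}G'(Dv)\cdot Dw_e$. Where $w_e>0$ we have $Dv\notin S$, so that $f>\lambda$ and $|Dv|\geq6$, and in particular $|Dv|^p\approx f^2$. Also $w_e\leq2|Dv|$, because $0\in S$. Thus \eqref{eq hessian} yields
\begin{equation}\label{eq one direction}
\int_{\{w_e>0\}}\eta^2(e\cdot Df)^2\dd x\lesssim\int_{\{f>\lambda\}}f^2|D\eta|^2\dd x.
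\end{equation}

Next we show that a point $x$ with $f(x)>\mu$ lies in $\{w_e>0\}$ for a whole ball of vectors $e$. Put $z=Dv(x)$ and $r=\frac13\big(1-(\lambda/\mu)^{2/p}\big)\approx(\mu-\lambda)/\mu$. For $y\in S$, the convexity and growth of $G$ give
$$G'(z)\cdot(z-y)\geq G(z)-G(y)\geq3rG(z),\qquad|z-y|\leq G(z)+G(y)+6\leq3G(z).$$
Hence $w_e(x)>0$ for every $e\in B_r(G'(z))\subset B_2(0)$. By the symmetry of this ball about its centre,
$$\int_{B_r(G'(z))}(e\cdot Df(x))^2\dd e\geq\int_{B_r(0)}(e\cdot Df(x))^2\dd e\approx r^{n+2}|Df(x)|^2.$$
The lemma follows by integrating \eqref{eq one direction} over $e\in B_2(0)$ and applying Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm scalar}]
We run De Giorgi's iteration. For $\kappa\geq3^p$ and $j\geq0$, let
$$\lambda_j=(2-2^{-j})\kappa,\qquad r_j=\tfrac12+2^{-j-1},\qquad Y_j=\kappa^{-2}\int_{B_{r_j}\cap\{f>\lambda_j\}}f^2\dd x.$$
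Take $\eta\in C_c^\infty(B_{r_j})$ equal to $1$ on $B_{r_{j+1}}$ with $|D\eta|\lesssim2^j$. Set $\mu=\frac12(\lambda_j+\lambda_{j+1})$ and $g=\eta(f-\mu)_+$. Then $|\{g\neq0\}|\leq Y_j$, and $f\leq2^{j+3}g$ on $B_{r_{j+1}}\cap\{f>\lambda_{j+1}\}$. The Sobolev and H\"older inequalities, followed by Lemma \ref{lem level} with $\lambda=\lambda_j$, give
$$Y_{j+1}\lesssim\frac{4^j}{\kappa^2}\int g^2\dd x\lesssim\frac{4^j}{\kappa^2}\,|\{g\neq0\}|^{2/n}\int|Dg|^2\dd x\lesssim2^{(n+6)j}\,Y_j^{1+2/n}.$$
By induction, $Y_j\leq2^{-n(n+6)j/2}Y_0$ provided $Y_0$ is below a universal threshold. This holds for $\kappa=3^p+C\|f\|_{\LL^2(B_1)}$ with a large universal $C$, and then $f\leq2\kappa$ on $B_{1/2}$. Since $|q(Dv_\ep)|^p\leq f^2\leq\Phi_\ep(Dv_\ep)$, the minimality of $v_\ep$ gives
\begin{equation}\label{eq approximants}
\sup_{B_{1/2}}|q(Dv_\ep)|^p\lesssim1+\int_{B_1}\Phi_\ep(Du)\dd x,\qquad\int_{B_1}|q(Dv_\ep)|^p\dd x\leq\int_{B_1}\Phi_\ep(Du)\dd x.
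\end{equation}
As $\ep\to0$, the integral on the right tends to $\int_{B_1}|q(Du)|^p\dd x$.

Because $u$ is a minimiser, $q(Du)$ has least $\LL^p$ norm in the convex set
$$\left\{Dw-P:\ w\in u+\WW_0^{1,p}(B_1),\ P:B_1\to K\text{ measurable}\right\}.$$
The fields $q(Dv_\ep)$ belong to this set, and by \eqref{eq approximants} their norms tend to the least one. The uniform convexity of $\LL^p$ therefore gives $q(Dv_\ep)\to q(Du)$ in $\LL^p(B_1)$. So the first bound in \eqref{eq approximants} passes to the limit, and the theorem follows since $|Du-q(Du)|\leq1$.
\end{proof}

\section{$\BMO$ regularity for general compact sets}\label{sec BMO}
Let $N\geq1$. In this section $F$ may be any continuous integrand satisfying \eqref{eq sandwich}, and $u$ is a local minimiser of $\int_\Omega F(Dv)\dd x$. We split its gradient as
$$Du=P+Q,\qquad P=\pi(Du),\qquad Q=q(Du).$$
As $|P|\leq M$, it is enough to estimate the oscillation of $Q$. The key step is the following comparison.

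\begin{lemma}\label{lem comparison}
Let $B\Subset\Omega$ be a ball, and let $h$ be the $p$-harmonic map in $u+\WW_0^{1,p}(B;\R^N)$. Then
$$\int_B|V(Q)-V(Dh)|^2\dd x\lesssim\int_B\varphi_{Dh}(M)\dd x.$$
If $K$ is convex, the same holds with $|P(x)|$ in place of $M$.
\end{lemma}
\begin{proof}
By \eqref{eq sandwich} and minimality, $\int_B|Q|^p\leq\int_BF(Du)\leq\int_BF(Dh)$. The equation for $h$ gives $\int_BA(Dh)\cdot(Q-Dh)=-\int_BA(Dh)\cdot P$. Hence, by \eqref{eq equivalences},
\begin{align*}
\int_B|V(Q)-V(Dh)|^2\dd x&\approx\int_B\big(|Q|^p-|Dh|^p-pA(Dh)\cdot(Q-Dh)\big)\dd x\\
&\leq\int_B\big(F(Dh)-|Dh|^p+pA(Dh)\cdot P\big)\dd x.
\end{align*}
We bound the last integrand at a point $x$, writing $z=Dh(x)$. Since $P(x)\in\conv K$, some $k\in K$ satisfies $A(z)\cdot P(x)\leq A(z)\cdot k$. By \eqref{eq sandwich} and \eqref{eq equivalences}, the integrand is at most
$$|z-k|^p-|z|^p+pA(z)\cdot k\approx\varphi_z(|k|)\leq\varphi_z(M).$$
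If $K$ is convex, we can take $k=P(x)$.
\end{proof}

For $a\in\R^{N\times n}$ and $t>0$, we say that the pair $(a,t)$ \emph{controls} a ball $B\Subset\Omega$ if
$$\fint_B|V(Q)-V(a)|^2\dd x\leq\varphi_a(t).$$
This property persists when $t$ is increased. By Lemma \ref{lem shift}(ii), it implies
\begin{equation}\label{eq mean oscillation}
\fint_B|Q-a|\dd x\lesssim t.
\end{equation}
If $Q$ is close to a $p$-harmonic gradient, then control improves on a smaller ball.

\begin{lemma}\label{lem step}
There are universal constants $\theta,\delta\in(0,1)$ and $\Lambda\geq1$ with the following property. Suppose that $(a,t)$ controls $B$, and that some $p$-harmonic $h\in\WW^{1,p}(B;\R^N)$ satisfies
\begin{equation}\label{eq closeness}
\fint_B|V(Q)-V(Dh)|^2\dd x\leq\delta\left(\varphi_a(t)+\fint_B|V(Dh)-V(a)|^2\dd x\right).
\end{equation}
Then $(b,t/2)$ controls $\theta B$ for some $b$ with $|b-a|\leq\Lambda t$.
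\end{lemma}
\begin{proof}
Write \eqref{eq closeness} as $X\leq\delta(\varphi_a(t)+Y)$. The triangle inequality gives $Y\leq2X+2\varphi_a(t)$. So for $\delta\leq\frac14$ we obtain $X\leq6\delta\varphi_a(t)$ and $Y\leq5\varphi_a(t)$. Let $b$ be the value of $Dh$ at the centre of $B$. By Proposition \ref{prop p-harmonic},
\begin{equation}\label{eq h decay}
\sup_{\theta B}|V(Dh)-V(b)|^2\lesssim\theta^{2\alpha}Y\lesssim\theta^{2\alpha}\varphi_a(t)\qquad\text{for all }0<\theta\leq\tfrac12.
\end{equation}
In particular,
$$|V(b)-V(a)|^2\leq2\fint_{\frac12B}\big(|V(b)-V(Dh)|^2+|V(Dh)-V(a)|^2\big)\dd x\lesssim\varphi_a(t).$$
Lemma \ref{lem shift}(ii) now gives $|b-a|\leq\Lambda t$ with $\Lambda$ universal. Consequently $|a|+t\approx|b|+t/2$, and so $\varphi_a(t)\approx\varphi_b(t/2)$. Combining \eqref{eq h decay} with the bound for $X$, we find
$$\fint_{\theta B}|V(Q)-V(b)|^2\dd x\leq C\big(\theta^{2\alpha}+\theta^{-n}\delta\big)\varphi_b(t/2),$$
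where $C$ is independent of $\theta$ and $\delta$. Choose first $\theta$ and then $\delta$ so that $C(\theta^{2\alpha}+\theta^{-n}\delta)\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm BMO}]
Let $B$ and $h$ be as in Lemma \ref{lem comparison}. For any $a$ and any $t\geq M$, inequality \eqref{eq scaling} and Lemma \ref{lem shift}(i) give
$$\varphi_{Dh}(M)\leq\frac Mt\,\varphi_{Dh}(t)\lesssim\frac Mt\left(\varphi_a(t)+|V(Dh)-V(a)|^2\right).$$
By Lemma \ref{lem comparison}, there is therefore a universal $C_1\geq1$ such that
\begin{equation}\label{eq large t}
\text{\eqref{eq closeness} holds whenever } t\geq C_1M.
\end{equation}
Fix $B_R\Subset\Omega$ and $x\in B_{R/2}$. Put $B^j=B_{\theta^jR/2}(x)$ and $t_0=2^nC_1T$. Since $|V(Q)|^2=|Q|^p$ and $\varphi_0(t_0)=t_0^p$, the pair $(0,t_0)$ controls $B^0$. If $(a,t_0)$ controls $B^j$, then by \eqref{eq large t} and Lemma \ref{lem step} some pair $(b,t_0/2)$ controls $B^{j+1}$, and hence so does $(b,t_0)$. Thus every $B^j$ is controlled by a pair $(a_j,t_0)$, and \eqref{eq mean oscillation} gives
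$$\fint_{B^j}|Du-a_j|\dd y\lesssim t_0+M\lesssim T.$$
Any ball $B=B_r(x)$ with $r\leq R/2$ lies in some $B^j$ with $|B^j|\leq\theta^{-n}|B|$. It follows that
\[\fint_B|Du-(Du)_B|\dd y\leq2\fint_B|Du-a_j|\dd y\lesssim T.\qedhere\]
\end{proof}

\section{Lipschitz regularity for sets with supporting balls}
Now let $K$ and $u$ be as in Theorem \ref{thm SBC}. We keep the notation of Section \ref{sec BMO}, with $F=F_K^p$. We have seen that Lemma \ref{lem step} applies when $t$ is large. The supporting balls make it apply also when $|a|$ is large, through the following contraction property of $\pi$. Estimates of this kind are well known for strongly convex sets, see \cite{BalashovGolubev}. We prove the form that we need.

\begin{lemma}\label{lem projection}
Let $a\neq0$, and let $y\in K$ maximise $k\mapsto a\cdot k$ over $K$. Then
$$|\pi(z)-y|\leq\frac{4\rho}{|a|}\,|q(z)-a|\qquad\text{for all }z\in\R^{N\times n}.$$
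\end{lemma}
\begin{proof}
Put $k=\pi(z)$, $m=\frac12(y+k)\in K$ and $\nu=a/|a|$. Let $s\geq0$ be maximal such that $m+s\nu\in K$. The choice of $y$ gives $s\leq\nu\cdot(y-m)=\frac12\nu\cdot(y-k)$. Let $c$ be the centre of a supporting ball of radius $\rho$ at the boundary point $m+s\nu$, so that $\rho-s\leq|m-c|\leq\rho$. By the parallelogram law,
$$\tfrac14|y-k|^2\leq\rho^2-|m-c|^2\leq2\rho s\leq\rho\,\nu\cdot(y-k).$$
Together with \eqref{eq normal}, this gives $|a||y-k|^2\leq4\rho\,(a-q(z))\cdot(y-k)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm SBC}]
Suppose that $(a,t)$ controls $B$ and that $|a|\geq4\rho$. Take $y$ as in Lemma \ref{lem projection}. The map $u(x)-yx$ is a local minimiser for the convex set $K-y$. This translation leaves $Q$ unchanged and replaces $P$ by $P-y$. We apply the convex case of Lemma \ref{lem comparison} to the translated map, then Lemma \ref{lem projection} with \eqref{eq scaling}, and finally Lemma \ref{lem shift}(i) with \eqref{eq equivalences}. This yields a $p$-harmonic $h$ with
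\begin{align*}
\fint_B|V(Q)-V(Dh)|^2\dd x&\lesssim\fint_B\varphi_{Dh}(|P-y|)\dd x\leq\frac{4\rho}{|a|}\fint_B\varphi_{Dh}(|Q-a|)\dd x\\
&\lesssim\frac{\rho}{|a|}\left(\fint_B|V(Q)-V(a)|^2\dd x+\fint_B|V(Dh)-V(a)|^2\dd x\right).
\end{align*}
The first average in the bracket is at most $\varphi_a(t)$. So \eqref{eq closeness} holds if $|a|\geq C_2\rho$, for a universal $C_2\geq4$.

Fix $B_R\Subset\Omega$ and $x\in B_{R/2}$, define $B^j$ as before, and put $t_1=2^nC_1T+C_2\rho$. By the above and \eqref{eq large t}, Lemma \ref{lem step} applies to every controlling pair with $\max(|a|,t)\geq t_1$. We claim that each $B^j$ is controlled by a pair $(a,t)$ with
\begin{equation}\label{eq invariant}
|a|+2\Lambda t\leq(1+2\Lambda)t_1.
\end{equation}
For $j=0$ take $(0,t_1)$. Suppose that such a pair is given for $B^j$. If $\max(|a|,t)<t_1$, we increase $t$ to $t_1$, which preserves both control and \eqref{eq invariant}. Lemma \ref{lem step} then gives a pair $(b,t/2)$ controlling $B^{j+1}$. It satisfies \eqref{eq invariant} because $|b|+\Lambda t\leq|a|+2\Lambda t$, and the claim follows.

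From \eqref{eq mean oscillation} and \eqref{eq invariant} we get $(|Du|)_{B^j}\lesssim t_1$ for every $j$. By the Lebesgue differentiation theorem, $|Du(x)|\lesssim\rho+T$ for almost every $x\in B_{R/2}$.
\end{proof}

\section{AI declaration}
The arguments and the text of this note were produced by an AI model.

\begin{thebibliography}{99}

\bibitem{AcerbiFusco}
E.~Acerbi and N.~Fusco,
\emph{Regularity for minimizers of non-quadratic functionals: the case $1<p<2$},
J. Math. Anal. Appl. \textbf{140} (1989), 115--135.

\bibitem{BalashovGolubev}
M.~V.~Balashov and M.~O.~Golubev,
\emph{About the Lipschitz property of the metric projection in the Hilbert space},
J. Math. Anal. Appl. \textbf{394} (2012), 545--551.

\bibitem{BKK}
J.~M.~Ball, B.~Kirchheim, and J.~Kristensen,
\emph{Regularity of quasiconvex envelopes},
Calc. Var. Partial Differential Equations \textbf{11} (2000), 333--359.

\bibitem{BCDKS}
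D.~Breit, A.~Cianchi, L.~Diening, T.~Kuusi, and S.~Schwarzacher,
\emph{Pointwise Calder\'on--Zygmund gradient estimates for the $p$-Laplace system},
J. Math. Pures Appl. \textbf{114} (2018), 146--190. Numbering as in arXiv:1510.02612.

\bibitem{ChipotEvans}
M.~Chipot and L.~C.~Evans,
\emph{Linearisation at infinity and Lipschitz estimates for certain problems in the calculus of variations},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{102} (1986), 291--303.

\bibitem{DiBenedettoManfredi}
E.~DiBenedetto and J.~J.~Manfredi,
\emph{On the higher integrability of the gradient of weak solutions of certain degenerate elliptic systems},
Amer. J. Math. \textbf{115} (1993), 1107--1134.

\bibitem{DieningEttwein}
L.~Diening and F.~Ettwein,
\emph{Fractional estimates for non-differentiable elliptic systems with general growth},
Forum Math. \textbf{20} (2008), 523--556.

\bibitem{DKS}
L.~Diening, P.~Kaplick\'y, and S.~Schwarzacher,
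\emph{BMO estimates for the $p$-Laplacian},
Nonlinear Anal. \textbf{75} (2012), 637--650.

\bibitem{DieningKreuzer}
L.~Diening and C.~Kreuzer,
\emph{Linear convergence of an adaptive finite element method for the $p$-Laplacian equation},
SIAM J. Numer. Anal. \textbf{46} (2008), 614--638.

\bibitem{DSV}
L.~Diening, B.~Stroffolini, and A.~Verde,
\emph{Everywhere regularity of functionals with $\varphi$-growth},
Manuscripta Math. \textbf{129} (2009), 449--481.

\bibitem{DKZ}
G.~Dolzmann, J.~Kristensen, and K.~Zhang,
\emph{BMO and uniform estimates for multi-well problems},
Manuscripta Math. \textbf{140} (2013), 83--114.

\bibitem{FonsecaFusco}
I.~Fonseca and N.~Fusco,
\emph{Regularity results for anisotropic image segmentation models},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{24} (1997), 463--499.

\bibitem{GiaquintaModica}
M.~Giaquinta and G.~Modica,
\emph{Remarks on the regularity of the minimizers of certain degenerate functionals},
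Manuscripta Math. \textbf{57} (1986), 55--99.

\bibitem{Giusti}
E.~Giusti,
\emph{Direct Methods in the Calculus of Variations},
World Scientific, River Edge, NJ, 2003.

\bibitem{SantambrogioVespri}
F.~Santambrogio and V.~Vespri,
\emph{Continuity in two dimensions for a very degenerate elliptic equation},
Nonlinear Anal. \textbf{73} (2010), 3832--3841.

\bibitem{StrongDistance}
A.~Strong,
\emph{Regularity of minimisers for the $p$-distance functional},
Preprint (2026), arXiv:2611.14450.

\bibitem{StrongAsymptotic}
A.~Strong,
\emph{Sharp regularity results for variational integrals asymptotic to the $p$-Dirichlet integral},
Preprint (2026), arXiv:2611.14442.

\bibitem{Strunk}
M.~Strunk,
\emph{Gradient regularity for widely degenerate elliptic partial differential equations},
Preprint (2025), arXiv:2506.11708.

\bibitem{Uhlenbeck}
K.~Uhlenbeck,
\emph{Regularity for a class of non-linear elliptic systems},
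Acta Math. \textbf{138} (1977), 219--240.

\end{thebibliography}
\end{document}
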